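\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title{On Constant Mean Curvature 1 Surfaces of Low Index\\ in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complete embedded constant mean curvature 1 surface in hyperbolic 3-space with index at most two is a horosphere or a catenoid cousin. Thus the catenoid cousins are the only embedded examples of index one, and index two does not occur. Index three does occur. We also prove three results for immersed surfaces. First, a surface of index one has total curvature at most $4\pi$, and so belongs to an explicit list, if its genus is not one or if its ends are embedded. Second, a surface of genus $\gamma$ with $n$ ends has index at least $n-\lfloor(\gamma+3)/2\rfloor$, which is sharp in genus zero for all $n\ge2$. Third, every positive integer is the index of an immersed example. This includes two, which is impossible for two-sided minimal surfaces in Euclidean 3-space.
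\end{abstract}

\section{Introduction}

Since the work of Bryant \cite{B1}, surfaces of constant mean curvature 1 (CMC-1) in hyperbolic space $\HH^3$ have been studied side by side with minimal surfaces in $\R^3$. Both kinds of surface are described by holomorphic data, and they have the same second variation formula.

In $\R^3$, a complete two-sided minimal surface has finite index exactly when it has finite total curvature \cite{FC}, and the smallest values of the index are understood. Only the plane is stable. Index one characterizes the catenoid and Enneper's surface, by L\'opez and Ros \cite{LoR}; the case of embedded ends is due to Cheng and Tysk \cite{CT}. Chodosh and Maximo showed that index two does not occur, first for embedded surfaces \cite{CM1} and then for immersed ones \cite{CM2}. For a recent index one theorem in higher dimensions, see \cite{CG}.

In $\HH^3$, only horospheres are stable \cite{Si}, and finite index is again equivalent to finite total curvature \cite{CS}. De Lima and Rossman \cite{LR} expressed the index as the number of eigenvalues below 2 of a spherical metric with conical singularities, and used this to study examples. They found that the embedded catenoid cousins and the Enneper cousins have index one, and that further immersed surfaces do as well. As far as we know, there has been no classification beyond index zero, even for embedded surfaces.

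Our main result (Theorem 6.1) is the hyperbolic counterpart of the embedded index one and index two theorems. \emph{A complete embedded CMC-1 surface in $\HH^3$ of index at most two is a horosphere or a catenoid cousin.} Nothing is assumed about the genus or the ends. The theorem is sharp, because there are embedded trinoids of index three (Proposition 8.1).

The Euclidean proofs of Ros \cite{R} and of Chodosh and Maximo use as test functions the Cartesian components of vector fields dual to harmonic 1-forms. In $\HH^3$ the spherical metric is pulled back by the secondary Gauss map, which is multivalued, so the corresponding components are not functions on the surface. For the same reason the index formula of Chen, Huang and Xu \cite{CHX} for meromorphic maps does not apply directly. We keep the vector fields of \cite{R,CM2}, but use their divergences. The proof then has three steps.

In section 4 we show that a surface with $n$ ends carries a space of bounded Jacobi fields of a special kind, whose dimension is at least $n$ minus the index. In section 5 we transfer these fields to the hyperbolic Gauss map, which is single-valued. There they produce holomorphic sections of a line bundle. This step is modelled on the description of bounded Jacobi fields by minimal surfaces with planar ends, due to Montiel and Ros \cite{MR} and Ejiri and Kotani \cite{EK}, and on the correspondence between null curves and contact curves \cite{B2}. If the index is at most two and there are at least three points at infinity, we get so many sections that the surface must carry a harmonic spinor. In section 6 we rule this out. An embedded CMC-1 surface bounds a domain in the Poincar\'e ball that is mean convex for the \emph{Euclidean} metric, so the Dirac eigenvalue estimate of Hijazi, Montiel and Zhang \cite{HMZ} applies.

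We also treat immersed surfaces. A surface of genus $\gamma$ with $n$ ends has index at least $n-\lfloor(\gamma+3)/2\rfloor$ (Theorem 4.1). If $\gamma\neq1$, or if the ends are embedded, the surfaces of index one are exactly the nonflat surfaces of total curvature at most $4\pi$ (Theorem 7.1), which were listed in \cite{RUY}. Finally, for each $k\ge2$ we construct a genus zero surface with $k+1$ ends and index exactly $k$ (Theorem 8.1). So the immersed theorem of \cite{CM2} is false in $\HH^3$.

One case of the immersed index one problem is left open. We do not know whether a torus with at most three ends, not all of them embedded, can have index one.

\section{The index and the spherical metric}

Throughout, $f:M\to\HH^3$ is a complete connected CMC-1 immersion, and $N$ is the unit normal in the direction of the mean curvature vector. Let $ds^2$ be the induced metric and $A_0$ the trace-free part of the shape operator. The Gaussian curvature is $K=-\frac12|A_0|^2$, and the total curvature is $T=\int_M(-K)\,dA$.

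The index $\Ind(M)$ is the supremum of the dimensions of subspaces of $C_0^\infty(M)$ on which
\[ q(u)=\int_M\left(|\nabla u|^2+2Ku^2\right)dA \]
is negative definite. This is the unconstrained index of \cite{LR}. Restricting to volume preserving variations gives the same number \cite{BB,BH}.

If $\Ind(M)<\infty$, then $T<\infty$ by \cite{CS}. If $T=0$, then $M$ is a horosphere, and its index is zero. So, except in the statements of Theorems 6.1 and 7.1, we assume that $0<T<\infty$. Then $M$ is conformally $\Sigma\setminus P$, where $\Sigma$ is a compact Riemann surface of genus $\gamma$ and $P=\{p_1,\dots,p_n\}$ with $n\ge1$. The metric
\[ d\sigma^2=-K\,ds^2=\rho\,|dz|^2 \]
has area $T$. It has curvature 1 on the set $M_0\subset M$ of non-umbilic points, and conical singularities on the finite set $\Sigma\setminus M_0$.

The following lemma is proved in sections 4 and 5 of \cite{LR}.

\begin{lemma}
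The Sobolev space $H^1(\Sigma)$ is compactly contained in $L^2(d\sigma^2)$. The Laplacian $\Delta\geq0$ of $d\sigma^2$, with form domain $H^1(\Sigma)$, has an orthonormal basis of eigenfunctions $\varphi_i$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$. Each $\varphi_i$ is continuous on $\Sigma$ and smooth on $M$. Moreover,
\[ \Ind(M)=\#\{i:\lambda_i<2\}. \]
\end{lemma}

We will often use logarithmic cutoff functions. For a finite set $S\subset\Sigma$, these are smooth functions $0\le\eta_i\le1$ that vanish near $S$, increase to 1 off $S$, and have Dirichlet integrals tending to 0. In particular, $C_0^\infty(M_0)$ is dense in $H^1(\Sigma)$.

\section{The Weierstrass data and the ends}

The facts in this section come from \cite{B1,UY1}, and most are collected in sections 2 and 3 of \cite{RUY}. We write $G:M\to\C\cup\{\infty\}$ for the hyperbolic Gauss map, which sends a point to the endpoint of the geodesic ray in the direction $N$. We write $g$ for the secondary Gauss map, which is defined up to rotations of the sphere. (These two letters are interchanged in \cite{LR}.) The Hopf differential $Q$ is holomorphic on $M$ and meromorphic on $\Sigma$, and $\langle A_0\cdot,\cdot\rangle=-2\,\mathrm{Re}\,Q$. With $S$ denoting the Schwarzian derivative,
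\begin{equation}\label{data}
d\sigma^2=\frac{4|dg|^2}{(1+|g|^2)^2},\qquad
ds^2=(1+|g|^2)^2\left|\frac{Q}{dg}\right|^2,\qquad
S(g)-S(G)=2Q .
\end{equation}

Every point of $\Sigma$ is the center of a coordinate $z$ in which, after a rotation, $g=z^\beta$ with $\beta>0$. At a point of $M$ we have $\beta=1+\ord Q$, and this is also the multiplicity of $G$. At the end $p_j$ we write $\beta=\mu_j$ and $d_j=\ord_{p_j}Q$. (Our $\mu_j$ is one more than the $\mu_j$ of \cite{RUY}.) Then
\begin{equation}\label{ends}
\mu_j-d_j>2,\qquad \frac{T}{2\pi}=2\gamma-2+\sum_{j=1}^n(\mu_j-d_j-1).
\end{equation}

The end $p_j$ is \emph{regular} if $G$ extends meromorphically to it, which happens exactly when $d_j\ge-2$. If $d_j\ge-1$, then $\mu_j$ is an integer and equals the multiplicity of $G$ at $p_j$. Irregular ends have self-intersections \cite{Yu}. A regular end, placed so that $G(p_j)\ne\infty$, is embedded exactly when $Q/dG$ has a pole of order two there \cite{UY1,UY2}.

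\begin{lemma}
Regard $f$ as a map into the Poincar\'e ball $B\subset\R^3$. Near an embedded end $p_j$, the metric induced by the Euclidean metric is $e^{2\phi}|dz|^2$ with $\phi$ bounded. The map $f$ has a Lipschitz extension to $p_j$, and $f(p_j)=G(p_j)\in\partial B$.
\end{lemma}

\begin{proof}
The Euclidean line element is $ds/(1+\cosh r)$, where $r$ is the hyperbolic distance from the origin. If $F$ is Bryant's lift to $SL(2,\C)$, then $2\cosh r=|F|^2$. We use (\ref{data}) and the expansions of the lift in Lemmas 9.1 and 9.2 of \cite{LR}. At an embedded end with $d_j=-2$, both $ds/|dz|$ and $|F|^2$ are comparable to $|z|^{-1-\mu_j}$. At an embedded end with $d_j\ge-1$, both are comparable to $|z|^{-2}$. So $\phi$ is bounded and $r\to\infty$. The limit point is $G(p_j)$ by Theorem 2 of \cite{CHR}.
\end{proof}

\section{Showing that the ends give either index or Jacobi fields}

For a complex vector field $h=h(z)\,\partial_z$ on $M_0$, set
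\[ \dv h=\rho^{-1}(\rho h)_z=h_z+h\,(\log\rho)_z . \]
The functions $\dv h$ and $\rho|h|^2$ do not depend on the coordinate. Integrals in this section are written with respect to $dx\,dy$.

\begin{lemma}
If $h$ is smooth on $M_0$ and $\rho|h|^2$ is bounded, then
\[ \int\rho\,|\dv h|^2=\int\rho\,|h_{\bar z}|^2+\frac12\int\rho^2|h|^2 , \]
where both sides may be infinite.
\end{lemma}

\begin{proof}
Curvature 1 means that $(\log\rho)_{z\bar z}=-\rho/2$. So $u=\dv h$ satisfies
\[ u_{\bar z}=\rho^{-1}(\rho h_{\bar z})_z-\tfrac12\rho h . \]
If $h$ has compact support, then $\int\rho|u|^2=-\int\rho h\,\overline{u_{\bar z}}$, and one more integration by parts gives the identity.

In general, apply this to $\eta_ih$. The extra terms $(\eta_i)_zh$ in $\dv(\eta_ih)$ and $(\eta_i)_{\bar z}h$ in $(\eta_ih)_{\bar z}$ tend to zero in $L^2(d\sigma^2)$, since $\rho|h|^2$ is bounded. The lemma follows by monotone convergence.
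\end{proof}

Let $K_\Sigma$ be the canonical bundle, and regard $P$ also as the divisor $p_1+\dots+p_n$. We define two complex vector spaces of meromorphic vector fields:
\[ \cV=\{\xi/Q:\ \xi\in H^0(K_\Sigma(P))\},\qquad
\cN=\{h\in\cV:\ \dv h\text{ is bounded}\}. \]
By Riemann--Roch, $\dim\cV=\gamma+n-1$. For $h\in\cV$, the function $\rho|h|^2$ is bounded. On $M$ this holds because $\beta=1+\ord Q$. At $p_j$ the function is $O(|z|^{2(\mu_j-d_j-2)})$, and (\ref{ends}) applies.

\begin{lemma}
$\Ind(M)\ge n-\dim\cN$.
\end{lemma}

\begin{proof}
Let $I=\Ind(M)\geq 1$. For $h\in\cV$, the form $\alpha=\rho h\,d\bar z$ is square integrable on $\Sigma$, and $u=\dv h$ lies in $L^2(d\sigma^2)$ by Lemma 4.1. Impose the following $\gamma+I-1$ linear conditions on $h$:
\begin{itemize}
\item $\alpha$ is orthogonal to the antiholomorphic 1-forms of $\Sigma$;
\item $u$ is orthogonal to $\varphi_1,\dots,\varphi_{I-1}$.
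\end{itemize}
They define a subspace of dimension at least $n-I$. We claim that it lies in $\cN$.

By the first condition and the Hodge decomposition, $\rho h=v_{\bar z}$ for some complex-valued $v=\sum c_i\varphi_i$ in $H^1(\Sigma)$. For $\varphi\in C_0^\infty(M_0)$,
\[ \int\rho\,u\bar\varphi=-\int v_{\bar z}\,\overline{\varphi_{\bar z}}
=-\frac14\int\langle\nabla v,\nabla\varphi\rangle . \]
By density this holds for all $\varphi\in H^1(\Sigma)$, so $u=-\frac14\sum\lambda_ic_i\varphi_i$. Also,
\[ \int\rho^2|h|^2=\int|v_{\bar z}|^2=\frac14\sum\lambda_i|c_i|^2. \]
Since $h_{\bar z}=0$, Lemma 4.1 becomes
\[ \sum_i\lambda_i(\lambda_i-2)|c_i|^2=0 . \]
The second condition says that $c_i=0$ when $0<\lambda_i<2$. Hence $c_i=0$ when $\lambda_i>2$ as well. So $u$ lies in the eigenspace of the eigenvalue 2, and it is bounded by Lemma 2.1.
\end{proof}

\begin{lemma}
Let $h\in\cN$. Then $h$ vanishes at every end. At a point of $M$ where $g=z^\beta$, both $w=dg(h)$ and $dw/dg$ are holomorphic.
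\end{lemma}

\begin{proof}
At $p_j$ take $g=z^{\mu_j}$, and write $h=cz^k+\dots$ with $c\ne0$. Then
\[ \dv h=c\,(k+\mu_j-1)z^{k-1}+o(|z|^{k-1}). \]
By (\ref{ends}) we have $k\ge-1-d_j>1-\mu_j$, so the leading coefficient is not zero. Boundedness forces $k\ge1$.

At a point of $M$ we have $\ord h\ge1-\beta$, so $w$ is holomorphic. Computing in the coordinate $g$ gives
\[ \dv h=\frac{dw}{dg}-\frac{2\bar gw}{1+|g|^2}. \]
So the meromorphic function $dw/dg$ is bounded.
\end{proof}

\begin{theorem}
A complete CMC-1 surface of finite nonzero total curvature, with genus $\gamma$ and $n$ ends, satisfies
\[ \Ind(M)\ge n-\left\lfloor\frac{\gamma+3}{2}\right\rfloor . \]
\end{theorem}

\begin{proof}
For $h_1,h_2\in\cN$, contract $Q$ with the Lie bracket to get a meromorphic 1-form $Q[h_1,h_2]$. At a point of $M$ it equals
\[ \left(w_1\frac{dw_2}{dg}-w_2\frac{dw_1}{dg}\right)\frac{Q}{dg}, \]
which is holomorphic by Lemma 4.3. At $p_j$, both fields vanish to order at least $e=\max(1,-1-d_j)$, so their bracket vanishes to order at least $2e\ge-d_j$. Thus the 1-form is holomorphic on $\Sigma$.

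We obtain a linear map $\Lambda^2\cN\to H^0(K_\Sigma)$. Its kernel contains no nonzero decomposable element, because $[h_1,h_2]=h_1^2\,(h_2/h_1)_z\,\partial_z$. If $k=\dim\cN\ge2$, the cone of decomposable elements has dimension $2k-3$, and therefore $2k-3\le\gamma$. This inequality also holds when $k\le1$. Now apply Lemma 4.2.
\end{proof}

\section{The relationship between $\cN$ and the hyperbolic Gauss map}

In this section all ends are embedded, so $G$ is meromorphic on $\Sigma$. Let $L=G^*\mathcal O(1)$, so that $L^2$ is the pull-back of the tangent bundle of the sphere at infinity. Write $G=X/Y$, where $X,Y\in H^0(L)$ have no common zero.

The section $Q/dG$ of $K_\Sigma\otimes L^{-2}$ has neither zeros nor poles on $M$, and it has a double pole at each end. So it gives an isomorphism $L^2\cong K_\Sigma(2P)$. Hence
\[ \theta=L(-P) \]
is a square root of $K_\Sigma$, and $\deg L=\gamma+n-1$. Since $K_\Sigma\otimes L^{-1}\cong\theta(-P)$, Riemann--Roch gives
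\begin{equation}\label{RR}
\dim H^0(L)=n+\dim H^0(\theta(-P)).
\end{equation}

\begin{lemma}
Let $h\in\cN$, and choose any affine coordinate on the sphere at infinity. Then $W=dG(h)$ and $dW/dG$ are holomorphic at every point of $\Sigma$ where $G\ne\infty$. If such a point is an end, then $W$ vanishes there.
\end{lemma}

\begin{proof}
A M\"obius change of coordinate multiplies $W$ by a nonvanishing holomorphic function of $G$. So at each point it is enough to check one coordinate. At an end, $h$ vanishes. Hence $W$ vanishes at least to the order of $G-G(p_j)$, which proves the claims there.

At a point of $M$ take $g=z^\beta$. Since $G$ has multiplicity $\beta$ and $Q\not\equiv0$, a M\"obius change gives
\[ G=z^\beta(1+cz^m+\dots),\qquad c\ne0,\quad m\ge1,\quad m\ne\beta . \]
Thus $G=g+cg^{1+m/\beta}+\dots$, and the leading term of $S(G)-S(g)$ is
\[ c\,\frac m\beta\left(\frac{m^2}{\beta^2}-1\right)g^{m/\beta-2}\,dg^2 . \]
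This has order $m-2$ in $z$. By (\ref{data}) its order is $\ord Q=\beta-1$. So $m=\beta+1$ and $dG/dg=1+O(z^{\beta+1})$.

Lemma 4.3 says that $w=w(0)+O(z^\beta)$. It follows that $W=w\,dG/dg=W(0)+O(z^\beta)$, and so $dW/dG$ is holomorphic.
\end{proof}

\begin{lemma}
If $G$ takes at least three values on $P$ and $\cN\ne0$, then
\[ \dim H^0(L)\ge\dim\cN+3 . \]
\end{lemma}

\begin{proof}
Let $h\in\cN$. Away from the branch points of $G$, we may regard $W$ locally as a function of $G$. The section $dG(h)$ of $L^2$ is then $Y^2W(X/Y)$, a homogeneous function of degree two of $(X,Y)$. Its derivative in the direction $e=(e_1,e_2)\in\C^2$ is
\[ b(h,e)=e_1\,Y\frac{dW}{dG}+e_2\left(2YW-X\frac{dW}{dG}\right), \]
a meromorphic section of $L$. This construction commutes with the action of $SL(2,\C)$ on $(X,Y)$. So at any given point we may assume that $Y\ne0$, and Lemma 5.1 shows that $b(h,e)\in H^0(L)$.

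Suppose that $e\neq0$ and that $b(h,e)$ lies in the span of $X$ and $Y$. We may assume that $e=(1,0)$. Then $dW/dG$ is an affine function of $G$, and $W$ is a polynomial in $G$ of degree at most two. In other words, $dG(h)$ is the pull-back of a holomorphic vector field on the sphere. By Lemma 5.1 this vector field has at least three zeros, so $h=0$.

Thus $b$ induces a linear map
\[ \cN\otimes\C^2\longrightarrow H^0(L)/\mathrm{span}(X,Y) \]
whose kernel contains no nonzero decomposable tensor. The decomposable tensors form a cone of dimension $\dim\cN+1$, so the target has at least this dimension.
\end{proof}

\begin{corollary}
Suppose that the ends of $M$ are embedded and have at least three distinct limit points at infinity. If $H^0(\theta)=0$, then $\Ind(M)\ge3$.
\end{corollary}

\begin{proof}
We have $n\ge3$, and $\dim H^0(L)=n$ by (\ref{RR}). Lemmas 3.1 and 5.2 give $\dim\cN\le n-3$. Now apply Lemma 4.2.
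\end{proof}

\section{Embedded surfaces}

A spin structure on a Riemann surface is the same thing as a square root of the canonical bundle. A holomorphic section $a$ of this square root is a harmonic spinor for every conformal metric \cite{Hi}. Up to a constant factor, $|a|^2$ is the length of the 1-form $a^2$.

We will use the following case of the theorem of Hijazi, Montiel and Zhang \cite{HMZ}. Let $\Omega\subset\R^3$ be a compact smooth domain whose boundary has mean curvature at least $c>0$ with respect to the inner normal. Give $\partial\Omega$ the induced metric and spin structure. Then the lowest nonnegative eigenvalue of its Dirac operator $D$ is at least $c$. The spectrum of $D$ is symmetric in dimension two, so every spinor $\psi$ on $\partial\Omega$ satisfies
\begin{equation}\label{HMZ}
\|D\psi\|_{L^2}\ge c\,\|\psi\|_{L^2}.
\end{equation}

\begin{lemma}
If the ends of $M$ are embedded, then $\theta|_M$ is the spin structure induced by $f:M\to B\subset\R^3$.
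\end{lemma}

\begin{proof}
Let $U$ be the bundle of tangent directions of $B$, and let $E\to U$ be the tangent bundle along the fibers. The normal is a map $N:M\to U$ with $N^*E=TM$, and the induced spin structure is the pull-back of a spin structure on $E$. Since $U\cong B\times S^2$ is simply connected, $E$ has only one spin structure.

Let $\pi:U\to\partial B$ send a direction to the endpoint of its hyperbolic geodesic ray. Then $G=\pi\circ N$, and $d\pi$ identifies $E$ with $\pi^*T(\partial B)$. By uniqueness, the induced spin structure corresponds to the square root $L$ of $L^2$ under the resulting isomorphism $\iota:TM\to L^2$.

It remains to compare $\iota$ with the isomorphism $Q/dG:L^2\to K_M$ that defines $\theta$. In the hyperboloid model, $G$ is the null line spanned by $f+N$, and $d(f+N)=-A_0$. Hence $dG=-\iota\circ A_0$. For $e\in L^2$ we get
\[ \mathrm{Re}\,\frac{Q}{dG}(e)=\mathrm{Re}\,Q(dG^{-1}e,\cdot)=\tfrac12\langle\iota^{-1}e,\cdot\rangle \]
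on $M_0$, and by continuity on all of $M$. So $Q/dG$ agrees with $\iota^{-1}$ up to a constant, once $K_M$ is identified with $TM$ by the metric.
\end{proof}

\begin{proposition}
If $M$ is embedded, then $H^0(\theta)=0$.
\end{proposition}

\begin{proof}
By Lemma 3.1, $M$ is properly embedded, so it separates $B$. Let $\mathcal W$ be the closure in $B$ of the side into which $N$ points.

At each point, $M$ is tangent to a horosphere with the same mean curvature vector. The two surfaces then also have the same Euclidean mean curvature vector at that point. A horosphere is a Euclidean sphere of radius less than 1, with $N$ as its inner normal. So the Euclidean mean curvature of $M$ with respect to $N$ is greater than 1.

For the rest of the proof we use the Euclidean metric. Let $\psi$ be a spinor on $M$ with compact support. Choose $r<1$ so that the ball $B_r$ contains this support and $\partial B_r$ is transverse to $M$. Both faces of $\mathcal W\cap\overline{B_r}$ have mean curvature greater than 1. By Lemma 9.1 we can round off the edge, away from the support of $\psi$, and keep the mean curvature at least $\frac12$. Extend $\psi$ by zero. Then (\ref{HMZ}) gives
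\[ \int_M|D\psi|^2\ge\frac14\int_M|\psi|^2 . \]

Now let $a\in H^0(\theta)$. By Lemma 6.1, $a$ is a harmonic spinor on $M$ for the induced spin structure. The 1-form $a^2$ is holomorphic on $\Sigma$, so $|a|$ is bounded by Lemma 3.1. Take $\psi=\eta_ia$, where the $\eta_i$ are logarithmic cutoffs at $P$. Then
\[ \frac14\int_M\eta_i^2|a|^2\le\int_M|\nabla\eta_i|^2|a|^2\longrightarrow0 , \]
and so $a=0$.
\end{proof}

We need two consequences of Alexandrov reflection for a connected, properly embedded surface of constant mean curvature in $\HH^3$. If its asymptotic boundary is one point, it is a horosphere \cite{CL}. If its asymptotic boundary is two points, it is a surface of revolution about the geodesic joining them \cite{LeR}. In the CMC-1 case it is then a catenoid cousin \cite{B1}.

\begin{theorem}
Let $M$ be a complete connected embedded CMC-1 surface in $\HH^3$. Then exactly one of the following holds:
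\begin{itemize}
\item $M$ is a horosphere, and $\Ind(M)=0$;
\item $M$ is an embedded catenoid cousin, and $\Ind(M)=1$;
\item $\Ind(M)\ge3$.
\end{itemize}
\end{theorem}

\begin{proof}
The embedded catenoid cousins have index one by \cite{LR}. Suppose that $M$ has finite index and is neither a horosphere nor a catenoid cousin. Then $0<T<\infty$. By Lemma 3.1, $M$ is properly embedded, with asymptotic boundary $G(P)$. By the results just quoted, this set has at least three points. Proposition 6.1 and Corollary 5.1 give $\Ind(M)\ge3$.
\end{proof}

\section{Immersed surfaces of index one}

Rossman, Umehara and Yamada \cite[Theorem 1.1]{RUY} showed that the complete CMC-1 surfaces with $0<T\le4\pi$ are:
\begin{itemize}
\item the Enneper cousins;
\item the embedded catenoid cousins, and those of their finite covers that have $T\le4\pi$;
\item the warped catenoid cousins with injective secondary Gauss map.
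\end{itemize}
All have genus zero, and only the embedded catenoid cousins have embedded ends. In each case $g=z^\mu$ in a suitable coordinate on the sphere, with $0<\mu\le1$. So all have index one, by Proposition 6.1 of \cite{LR}.

\begin{theorem}
Let $M$ be a complete CMC-1 surface in $\HH^3$ of index one. Then either $M$ is in the list above, or $M$ has genus one and at most three ends, at least one of which is not embedded. In particular, if the ends of $M$ are embedded, then $M$ is an embedded catenoid cousin.
\end{theorem}

\begin{proof}
We have $0<T<\infty$ and $\lambda_1\ge2$. The inequality of Hersch \cite{He} and Yang and Yau \cite{YY} states that $\lambda_1T\le8\pi\lfloor(\gamma+3)/2\rfloor$. Its proof needs only that the area measure is finite and has no atoms, so it holds for $d\sigma^2$. Hence
\begin{equation}\label{YY}
T\le4\pi\left\lfloor\frac{\gamma+3}2\right\rfloor .
\end{equation}
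If $\gamma=0$, then $T\le4\pi$ and we are done. Assume that $\gamma\ge1$.

\emph{The ends cannot all be embedded.} Suppose that they are. We use the conformal area method of Li and Yau \cite{LY}. Compose $f:M\to B$ with a conformal embedding of $\R^3$ in the unit sphere $S^3\subset\R^4$. By Lemma 3.1 this gives a Lipschitz map $x:\Sigma\to S^3$. By Hersch's lemma, after a conformal transformation of $S^3$, the four coordinates of $x$ have mean zero for $d\sigma^2$.

Let $\tilde{\mathcal A}$, $\tilde H$ and $\tilde K$ be the area, mean curvature and Gaussian curvature of $x$. Using the coordinates as test functions, we get
\[ 2T\le\int_\Sigma|\nabla x|^2=2\tilde{\mathcal A}. \]
The form $|A_0|^2dA$ is invariant under conformal changes of the ambient metric. So the Gauss equation in $S^3$ reads
\[ \tilde K\,d\tilde A=(1+\tilde H^2)\,d\tilde A+K\,dA . \]
Near each end, the metric of $x$ is $e^{2\phi}|dz|^2$ with $\phi$ bounded. The mean of $r\,\partial_r\phi$ over the circle $|z|=r$ therefore tends to zero along some sequence $r\to0$. Removing the corresponding discs and applying Gauss--Bonnet, we obtain in the limit
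\[ 4\pi(1-\gamma)=(\tilde{\mathcal A}-T)+\int_M\tilde H^2\,d\tilde A . \]
Both terms on the right are nonnegative. So $\gamma=1$, $\tilde H=0$ and $\tilde{\mathcal A}=T$.

Equality in the test function inequality gives $\Delta x=2x$ for the metric $d\sigma^2$. Minimality gives the same equation for the metric of $x$. The two metrics are conformal, so they coincide. The Gauss equation then gives $\tilde K=0$. This is a contradiction, since $d\sigma^2$ has curvature 1.

\emph{The sum in (\ref{ends}) is greater than 2.} Each term is greater than 1, so we may assume that $n=1$. The single end is not embedded, by the previous step. There are three cases.
\begin{itemize}
\item If $d_1\le-3$, then $\mu_1-d_1-1>2$.
\item If $d_1\ge-1$, then $\mu_1-d_1-1$ is the order of the pole of $Q/dG$. This is an integer greater than 1 and different from 2.
\item If $d_1=-2$, normalize $G(p_1)=0$. Then $G\,Q/dG$ is holomorphic on $M$ and has a simple pole at $p_1$, which contradicts the residue theorem.
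\end{itemize}

So (\ref{ends}) gives $T>4\pi\gamma$. For $\gamma\ge2$ this contradicts (\ref{YY}). For $\gamma=1$, (\ref{ends}) and (\ref{YY}) give $n<T/2\pi\le4$.
\end{proof}

\section{Examples}

{\bf Embedded trinoids.} Pacard and Pimentel \cite{PP} and Traizet \cite{T} constructed embedded CMC-1 surfaces from connected packings of horospheres. A packing of $n$ horospheres with $m$ points of tangency gives complete embedded surfaces of genus $m-n+1$ with $n$ ends of catenoid cousin type, so that $d_j=-2$ and $\mu_j\ne1$. A chain of three horospheres gives genus zero and three ends. These surfaces show that Theorem 6.1 is sharp.

\begin{proposition}
A complete embedded CMC-1 surface of genus zero with three ends of catenoid cousin type has index exactly three.
\end{proposition}

\begin{proof}
As in the proof of Theorem 6.1, the three limit points are distinct and $\Ind(M)\ge3$.

We first check that $\mu_j<1$. In the upper half-space model, put the limit point of $p_j$ at $\infty$. This end is then a graph $x_3\approx c\,r^{1-\mu_j}$ over the exterior of a disc, with upward mean curvature vector \cite{ST}. If $\mu_j>1$, then $x_3$ tends to zero at all three ends, so $M$ has a highest point. The region above $M$ is the mean convex side, so $N$ points upward there. By the maximum principle $M$ is a horizontal horosphere, a contradiction.

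Suppose that $\Ind(M)\ge4$, and consider $v=c_1\varphi_1+c_2\varphi_2+c_3\varphi_3$ with $c_i\in\C$. Since $\Delta v$ is bounded, $v_{z\bar z}=O(\rho)$. At a zero of $Q$ of order $l$, the function $v$ is smooth and $\rho$ is comparable to $|z|^{2l}$. So the Taylor polynomial of $v_{\bar z}$ of degree $l-1$ involves only $\bar z$, and $v_{\bar z}=O(\sqrt\rho)$ amounts to $l$ linear conditions. As $Q$ has two zeros, counted with multiplicity, some $v\ne0$ satisfies all these conditions.

Near $p_j$, the function $v_{\bar z}$ is the sum of an antiholomorphic function and the conjugate Cauchy transform of $v_{z\bar z}=O(|z|^{2\mu_j-2})$. Hence
\[ v_{\bar z}=O\big(|z|^{2\mu_j-1}+\big|\log|z|\big|\big). \]
This is $O(\sqrt\rho)$, because $0<\mu_j<1$.

So Lemma 4.1 applies to $h=\rho^{-1}v_{\bar z}\,\partial_z$, whose divergence is $-\frac14\Delta v$. It gives $\sum\lambda_i(\lambda_i-2)|c_i|^2\ge0$. This is impossible, since $0<\lambda_1\le\lambda_2\le\lambda_3<2$.
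\end{proof}

\noindent{\bf Immersed surfaces of every index.} The next examples, together with the embedded catenoid cousins, show that Theorem 4.1 is sharp in genus zero for every $n\ge2$. They also show that index two occurs without embeddedness.

\begin{theorem}
For every integer $k\ge2$ there is a complete immersed CMC-1 surface in $\HH^3$ of genus zero, with $k+1$ regular ends, whose index is exactly $k$.
\end{theorem}

\begin{proof}
For $0<\nu<1$, put $\mu=(k-1+\nu)/k<1$ and $t=1/\nu-\nu>0$. The quantity $\mu(\mu+t/k)$ tends to $\infty$ as $\nu\to0$, and to 1 as $\nu\to1$. So we can fix $\nu$ such that
\begin{equation}\label{close}
\nu(\nu+t)=1,\qquad \mu(\mu+t/k)=9 .
\end{equation}
Let $M$ be the Riemann sphere with 0 and the $k$-th roots of unity removed. For a constant $c>0$ to be chosen later, set
\[ g=c\,\frac{(z^k-1)^\mu}{z^\nu},\qquad \xi=\frac{dz}{z(z^k-1)},\qquad
\omega=\frac{dg}g=\big((k-1)z^k+\nu\big)\xi,\qquad Q=\frac t4\,\xi\omega . \]
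The line element in (\ref{data}) is $ds=\frac t4(|g|+|g|^{-1})|\xi|$. It is single-valued, regular on $M$ (including at $z=\infty$), and complete, with finite total curvature. So $(g,Q)$ defines a CMC-1 immersion of the universal cover of $M$. Its fundamental forms are invariant under deck transformations, which therefore act by orientation preserving isometries of $\HH^3$. If $G$ is single-valued, these isometries are trivial and the immersion descends to $M$.

\emph{$G$ is single-valued.} Let $\tilde\omega=\omega+t\xi$, and consider the system
\[ dy_1=\tfrac12\tilde\omega\,y_2,\qquad dy_2=\tfrac12\omega\,y_1 . \]
In the coordinate $\log g$ we have $y_2''=\frac{\tilde\omega}{4\omega}y_2$. In this coordinate a ratio of two independent solutions $y_2$ has Schwarzian $-\tilde\omega/(2\omega)$, while $g$ has Schwarzian $-\frac12$. Since $\frac12(\tilde\omega-\omega)\omega=2Q$, it follows from (\ref{data}) that $G$ is such a ratio.

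The functions $y_\pm=y_1\pm y_2$ satisfy
\[ dy_+=\tfrac14(\omega+\tilde\omega)\,y_+-\tfrac t4\xi\,y_-,\qquad
dy_-=\tfrac t4\xi\,y_+-\tfrac14(\omega+\tilde\omega)\,y_- . \]
In the variable $\zeta=z^k$ this is a Fuchsian system with poles at $0,1,\infty$, and $\xi=d\zeta/(k\zeta(\zeta-1))$ has no zeros. Eliminating $y_-$ therefore gives a Riemann equation for $y_+$. Put $\alpha=1/(2k)$. By (\ref{close}), its exponents are $\pm\alpha$ at 0 and $\pm\frac32$ at 1. At $\infty$ they are $\alpha-\frac12$ and $\frac32-\alpha$. So a basis of solutions is
\[ \zeta^{\alpha}(\zeta-1)^{-3/2}\,{}_2F_1(2\alpha-2,\,0;\,1+2\alpha;\,\zeta),\qquad
\zeta^{-\alpha}(\zeta-1)^{-3/2}\,{}_2F_1(-2,\,-2\alpha;\,1-2\alpha;\,\zeta). \]
Both hypergeometric series are polynomials. The corresponding functions $y_-$, and hence $y_2$, are $\zeta^{\pm\alpha}(\zeta-1)^{-3/2}$ times rational functions of $\zeta$. Since $\zeta^{2\alpha}=z$, the map $G$ is a rational function of $z$. So the surface closes up, and its ends are regular.

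\emph{The index.} Theorem 4.1 gives $\Ind(M)\ge k$. For the upper bound, put $s=-\log|g|$ and use the flat metric $|\omega|^2$. Then $d\sigma^2=\sech^2\!s\,|\omega|^2$, and
\[ q(u)=\int\left(|\nabla u|^2-2\sech^2\!s\;u^2\right). \]
The zeros of $\omega$ all lie on one level set $\Gamma=\{s=s_0\}$, and we can give $s_0$ any value by choosing $c$. Off $\Gamma$ the function $s$ has no critical points. So $\{s>s_0\}$ consists of $k$ flat half-cylinders of circumference $2\pi\mu$, one about each root of unity. Likewise $\{s<s_0\}$ consists of two flat half-cylinders, about 0 and $\infty$. Choose $s_0<0$ so negative that
\[ \epsilon:=\frac{\sech^2s_0}{|\tanh s_0|}\le1-\frac{\sech^2s_0}{1/\mu-1}. \]

Let $u\in C_0^\infty(M)$ have mean zero on each of the $k$ circles that make up $\{s=0\}$. We claim that $q(u)\ge0$. For $\kappa\ge0$, the function $\phi_\kappa=e^{-\kappa s}(\kappa+\tanh s)$ solves $\phi''=(\kappa^2-2\sech^2s)\phi$. If $v(s)$ vanishes for large $s$ and $v/\phi_\kappa$ is smooth, integration by parts gives
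\[ \int_{s_0}^\infty\!\big(v'^2+(\kappa^2-2\sech^2s)v^2\big)\,ds
=\int_{s_0}^\infty\!\phi_\kappa^2\big((v/\phi_\kappa)'\big)^2ds-\frac{\phi_\kappa'(s_0)}{\phi_\kappa(s_0)}\,v(s_0)^2 . \]

Apply this to the Fourier modes of $u$ on each upper cylinder. The mode $\kappa=0$ vanishes at $s=0$, so the formula applies, and the coefficient of $v(s_0)^2$ is $\epsilon$. The other modes have $\kappa\ge1/\mu>1$. For them $\phi_\kappa>0$, and the coefficient is
\[ \kappa-\frac{\sech^2s_0}{\kappa+\tanh s_0}\ge\epsilon . \]
So the upper cylinders contribute at least $\epsilon\int_\Gamma u^2$ to $q(u)$.

On the lower cylinders, $\phi_0=\tanh s$ has no zeros. Discard the angular derivative, and make the same computation along each line $-\infty<s\le s_0$. The boundary term now has the opposite sign, so these cylinders contribute at least $-\epsilon\int_\Gamma u^2$.

Thus $q\ge0$ on a subspace of codimension $k$, and $\Ind(M)\le k$.
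\end{proof}

\section{Appendix: rounding an edge}

The following smoothing fact was used in Proposition 6.1. It is standard (compare \cite{G}), and we include a proof for convenience.

\begin{lemma}
Let $\Omega\subset\R^3$ be a compact domain bounded by two smooth faces that meet transversally along a closed edge, with interior angles less than $\pi$. Suppose that both faces have mean curvature at least 1 with respect to the inner normal. Then $\Omega$ can be changed in an arbitrarily small neighborhood of the edge into a smooth domain whose boundary has mean curvature at least $\frac12$.
\end{lemma}

\begin{proof}
Near the edge, $\Omega=\{\max(b_1,b_2)\le0\}$, where $b_1,b_2$ are the signed distances to smooth extensions of the faces. Let $\chi$ be smooth, with $\chi(\tau)=0$ for $\tau\le-1$, $\chi(\tau)=\tau$ for $\tau\ge1$, and $\chi''>0$ on $(-1,1)$. Replace $\max(b_1,b_2)$ by
\[ b=b_1+\delta\,\chi\big((b_2-b_1)/\delta\big). \]
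This changes $\Omega$ only within distance $O(\delta)$ of the edge. We have
\[ db=(1-\chi')\,db_1+\chi'\,db_2,\qquad
\nabla^2b=(1-\chi')\nabla^2b_1+\chi'\,\nabla^2b_2+\frac{\chi''}{\delta}(db_2-db_1)^2 . \]
By transversality, $0<|db|\le1$, and the restriction of $db_2-db_1$ to $\ker db$ has norm bounded away from zero. The mean curvature of $\{b=0\}$ is the trace of $\nabla^2b$ on $\ker db$, divided by $2|db|$. So it suffices to show that this trace is at least 1.

There is an $\eta>0$ such that, for all small $\delta$, the first two terms contribute at least 1 wherever $\chi'\le\eta$ or $\chi'\ge1-\eta$. The third term is always nonnegative. Where $\eta\le\chi'\le1-\eta$, the first two terms are bounded, and the third contributes at least a positive constant times $1/\delta$. So the lemma holds for small $\delta$.
\end{proof}

\end{document}
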